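# A SHORT PROOF OF THE BOUNDS FOR THE BICANONICAL MAP AND THE CANONICAL RING OF SURFACES WITH $p_g=0$

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $S$ be a minimal surface of general type with $p_g=0$. Ciliberto [C] proved that degree $6$ suffices to generate its canonical ring. Mendes Lopes [M] replaced $6$ by $4$ when $K^2\ge5$, or when $K^2\ge2$ and $|2K|$ is base point free. Her main step is that, for $K^2\ge3$ and $|2K|$ base point free, the bicanonical image is not a surface of minimal degree, so that the bicanonical map has degree at most $4$. This note gives simpler proofs of the three results of [M], with the same hypotheses and numbering (theorem (2.1), propositions (3.1), (3.2)).

Two images have to be excluded, the Veronese surface and the quadric cone. Each leads to an irregular double cover $T$ of $S$. In [M] the cases are treated separately, using De Franchis' theorem, Arakelov's inequality, Xiao's bound for genus $2$ pencils and, for the cone, a ramification count involving seven torsion divisors. The survey [MP] outlines the same proof, and we know of no other.

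We keep from [M] the reduction to these two surfaces and the construction of $T$, and replace everything after that by one dimension count. The paracanonical curves of $T$ cut on a suitable curve a family of divisors of dimension at least $p_g(T)$. On the other hand, these divisors are parts of members of a linear series of dimension less than $p_g(T)$. The bounds for the generators then follow from Serre duality and linear algebra, without using [C].

The tools are not new. For the paracanonical system and its dimension see Beauville [Be]; its restriction to curves is studied, for other purposes, in [CMP]. The duality in (1.6) is the Gorenstein property of the canonical ring (cf. [GW]), and its use together with general position is in the spirit of Green [G].

**Notation and conventions.**

Varieties are complex and projective. Throughout, $S$ is a smooth minimal surface of general type with $p_g=0$ and canonical divisor $K$. We set $n:=K^2$, $R_j:=H^0(S,\mathcal O_S(jK))$ and $R:=\bigoplus_j R_j$. The bicanonical map is $\phi$, and $X\subset\mathbf P^n$ is its image. The hypothesis of [M] that $\phi$ is a morphism means that $|2K|$ is base point free.

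Linear and numerical equivalence are written $\equiv$ and $\sim$. The $e$-th symmetric product of a smooth curve $Y$ is $Y^{(e)}$.

## 1. Auxiliary results.

The first four statements are quoted from the literature. The last two are also well known, and we include their proofs.

**(1.1)** (see [BHPV], ch. VII) *A surface of general type has $\chi(\mathcal O)\ge1$. For $S$ one has $q=0$, $H^1(S,\mathcal O_S(jK))=0$ for all $j\in\mathbf Z$, and $\dim R_j=1+\binom j2n$ for $j\ge2$. The irreducible curves $\theta\subset S$ with $K\cdot\theta=0$ are smooth rational curves with $\theta^2=-2$, and they form configurations of type $A$, $D$, $E$.*

**(1.2)** (Reider [R], Xiao [X]) *If $n\ge5$, then $|2K|$ is base point free. If $n\ge2$, then $|3K|$ is base point free and $X$ is a surface.*

The second sentence of (1.2) is needed only for (3.1).

**(1.3)** (general position theorem, [ACGH], ch. III, §1; del Pezzo, see [EH]) *Let $V\subset\mathbf P^n$ be an irreducible non-degenerate surface. A general linear subspace of codimension $2$ meets $V$ in $\deg V\ge n-1$ distinct points, any $n-1$ of which are linearly independent. If $n\ge3$ and $\deg V=n-1$, then $V$ is the Veronese surface in $\mathbf P^5$ or a rational normal scroll, possibly a cone.*

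**(1.4)** (Bertini) *On a smooth surface, the general member of a linear system of positive dimension without fixed components is reduced, and its irreducible components are numerically equivalent to one another.*

**(1.5) Lemma.** *Let $B$ be an irreducible curve with $B^2>0$ on a smooth surface $T$, and let $Y$ be its normalization. Then $\mathrm{Pic}^0(T)\to\mathrm{Pic}^0(Y)$ has finite kernel.*

*Proof.* By duality we must show that $\mathrm{Alb}(Y)\to\mathrm{Alb}(T)$ is onto. If it is not, $T$ has a non-constant morphism to the cokernel, and this morphism contracts $B$. An ample divisor pulls back to a nef divisor $N\not\sim0$ with $N\cdot B=0$, contradicting the index theorem. $\diamondsuit$

**(1.6) Lemma.** *Let $x_0,x_1,x_2\in R$ be homogeneous of positive degrees $d_0,d_1,d_2$, with no common zero on $S$. Put $A:=R/(x_0,x_1,x_2)$ and $\sigma:=d_0+d_1+d_2+1$. Then $A_\sigma\simeq\mathbf C$, and multiplication $A_j\times A_{\sigma-j}\to A_\sigma$ is a perfect pairing for every $j$. In particular $A_j=0$ for $j>\sigma$.*

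*Proof.* Put $l:=j-\sigma+1$. The Koszul complex

$$0\to\mathcal O_S(lK)\to\bigoplus_i\mathcal O_S((l+d_i)K)\to\bigoplus_i\mathcal O_S((j-d_i)K)\to\mathcal O_S(jK)\to0$$

is exact, and by (1.1) all its terms have $H^1=0$. So the connecting homomorphisms identify $A_j$ with the kernel of

$$H^2(\mathcal O_S(lK))\to\bigoplus_iH^2(\mathcal O_S((l+d_i)K)).$$

By Serre duality this kernel is dual to the cokernel of $\bigoplus_iR_{\sigma-j-d_i}\to R_{\sigma-j}$, which is $A_{\sigma-j}$. For $j=\sigma$ we get an isomorphism $t:A_\sigma\to H^2(\mathcal O_S(K))=\mathbf C$. The connecting homomorphisms commute with multiplication by elements of $R$, so the duality just found is $(a,b)\mapsto t(ab)$. $\diamondsuit$

## 2. Degree of the bicanonical map.

**(2.1) Theorem.** *Assume that $n=K^2\ge3$ and that $|2K|$ is base point free. Then $X\subset\mathbf P^n$ is a surface of degree at least $n$, and $\deg\phi\le4$.*

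*Proof.* Since $|2K|$ is free and $(2K)^2>0$, $X$ is a surface and $d\cdot\deg X=4n$, where $d:=\deg\phi$. By (1.3) it is enough to exclude $\deg X=n-1$. Suppose that this equality holds. Then $n-1$ divides $4$, so $(n,d)$ is $(3,6)$ or $(5,5)$.

**(a) The curve $D$.** By (1.3), $X$ carries either a net of conics or a pencil of lines. Let $k$ be the dimension of this system, so $k=2$ or $k=1$ respectively, and let $L$ be its general member. The curve $L$ has degree $k$ and spans a $\mathbf P^k$.

Pulling the system back to $S$ and removing fixed components gives a linear system of dimension $k$. Its general member $D$ satisfies $\phi_*D=dL$, hence $2K\cdot D=dk$. If $k=2$, then $X$ is the Veronese surface and $(n,d)=(5,5)$. If $k=1$, then $d$ is even and $(n,d)=(3,6)$. In both cases $K\cdot D=n$, so $D^2$ is odd by adjunction. In particular, for $k=1$ the quadric $X$ is a cone, because a ruling of a smooth quadric would give $D^2=0$.

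Thus in both cases $2L$ is a hyperplane section of $X$, and

$$2K\equiv2D+G,\qquad G\ge0,\qquad K\cdot G=0.$$

As $D$ is nef, $0\le D^2\le K\cdot D=n$. Therefore $D^2\in\{1,3,5\}$.

**(b) The double cover.** Write $G=2G'+\Gamma$, with $G'\ge0$ and $\Gamma$ reduced or zero, and put $\gamma:=K-D-G'$. Then $2\gamma\equiv\Gamma$, and $\gamma\not\equiv0$ because $p_g=0$.

By (1.1) the components $\theta$ of $\Gamma$ are $(-2)$-curves, and their dual graph is a forest. Each vertex has even valency $\theta\cdot(\Gamma-\theta)=2\theta\cdot\gamma+2$, so the forest has no edges. Hence $\Gamma$ is a disjoint union of $r\ge0$ smooth curves (cf. [CD], prop. 1.5).

The relation $2\gamma\equiv\Gamma$ therefore defines a smooth connected double cover $\pi:T\to S$, and $T$ is of general type. Put $B:=\pi^*D$ and $E:=\pi^*(G'+\Gamma)$. The double cover formulas ([BHPV], V.22) and (1.1) give

$$K_T\equiv\pi^*(K+\gamma)\equiv B+E,\qquad 1\le\chi(\mathcal O_T)=2-\frac r4\le2.$$

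Since $B$ moves in a system of dimension $k$, it follows that

$$p_g(T)\ge k+1,\qquad q(T)=p_g(T)+1-\chi(\mathcal O_T)\ge1.\tag{$*$}$$

By (1.4), $B$ is a sum of $s$ distinct numerically equivalent irreducible curves. Then $s^2$ divides $B^2=2D^2\in\{2,6,10\}$, so $s=1$ and $B$ is reduced and irreducible.

Let $Y$ be the normalization of $B$. The hyperplanes of $\mathbf P^n$ not containing $L$ cut on $L$ a linear series of dimension $k$. Pull it back to $Y$ by $\phi\circ\pi$ and add the fixed divisor $\pi^*\Gamma|_Y$. This gives a linear series $\mathfrak g$ on $Y$ with

$$\dim\mathfrak g=k.$$

**(c) The paracanonical curves.** Let $P\in\mathrm{Pic}^0(T)$ be non-zero and let $C\in|K_T+P|$. We claim that *$C$ does not contain $B$, and $C|_Y$ is part of a divisor of $\mathfrak g$.*

Suppose that $C=B+F$ with $F\ge0$, so that $F\equiv E+P$. Removing the common part of $E$ and $F$ leaves effective divisors $E'\sim F'$ with no common component. Then $E'^2=E'\cdot F'\ge0$, while $\pi^*K\cdot E'=0$. The index theorem gives $E'\sim0$, hence $E'=F'=0$ and $P=0$, a contradiction. This proves the first assertion.

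Since $\mathrm{Pic}^0(S)=0$, we have $\pi_*C\equiv\pi_*K_T\equiv2K+\Gamma$. Every component $\theta$ of $\Gamma$ has $\theta\cdot\pi_*C=-2$, so it lies in $\pi_*C$. Thus $\pi_*C=\Gamma+\phi^*H$ for some hyperplane $H$. If $\iota$ is the covering involution of $T$, then

$$C+\iota(C)=\pi^*\Gamma+\pi^*\phi^*H.$$

As $\iota(B)=B$, the left side does not contain $B$, so $H$ does not contain $L$. Restricting to $Y$ gives $C|_Y+\iota(C)|_Y\in\mathfrak g$, and the claim is proved.

**(d) The dimension count.** Put $e:=K_T\cdot B$, so that $\mathfrak g$ has degree $2e$. Let $Z\subset Y^{(e)}$ be the set of divisors which are part of some divisor of $\mathfrak g$. It is the first projection of the inverse image of $\mathfrak g$ under the finite addition map $Y^{(e)}\times Y^{(e)}\to Y^{(2e)}$. Hence $Z$ is closed and $\dim Z\le k$.

Consider the Abel–Jacobi map $u:Z\to\mathrm{Pic}^e(Y)$. For $P\ne0$ in $\mathrm{Pic}^0(T)$ we have $h^2(K_T+P)=h^0(-P)=0$, so Riemann–Roch gives $h^0(K_T+P)\ge\chi(\mathcal O_T)\ge1$. By (c), restriction to $Y$ embeds $|K_T+P|$ in the fibre of $u$ over the point $(K_T+P)|_Y$. This fibre is therefore non-empty, of dimension at least $\chi(\mathcal O_T)-1$.

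By (1.5), and because $q(T)\ge1$, the points $(K_T+P)|_Y$ with $P\ne0$ fill a dense open subset of a subvariety of $\mathrm{Pic}^e(Y)$ of dimension $q(T)$. Consequently

$$k\ \ge\ \dim Z\ \ge\ q(T)+\chi(\mathcal O_T)-1\ =\ p_g(T),$$

which contradicts $(*)$. $\diamondsuit$

**(2.2) Observation.** The bound $4$ is attained by the Burniat surfaces with $3\le K^2\le6$ (see [MP], §§4, 6).

## 3. The degree of the generators of the canonical ring.

In both proofs below, $x_1,x_2$ are general elements of $R_2$, viewed also as linear forms on $\mathbf P^n$. We set $\Lambda:=\{x_1=x_2=0\}\subset\mathbf P^n$. By (1.3) the finite set $X\cap\Lambda$ spans $\Lambda$.

We then choose a third element $x_0$ of degree $2$ or $3$, and use the ring $A$ of (1.6). Generators of $A$, lifted to $R$, generate $R$ together with $x_0,x_1,x_2$. So it suffices to bound the degrees of the generators of $A$. Since $R_1=0$ and $\dim R_3=3n+1$, we have $A_1=0$ and $A_3\ne0$. Hence (1.6) gives

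$$A_{\sigma-1}=0,\qquad A_\sigma=A_3A_{\sigma-3},\qquad A_j=0\ \text{ for }j>\sigma.$$

It remains to prove that $A_{\sigma-2}=A_2A_{\sigma-4}$. By (1.6), an element $a\in A_2$ is orthogonal to $A_2A_{\sigma-4}$ exactly when $aA_2=0$. Therefore *$R$ is generated in degree at most $\sigma-3$ provided that*

$$a\in A_2,\quad aA_2=0\quad\Longrightarrow\quad a=0.\tag{$**$}$$

**(3.1) Proposition.** *If $K^2\ge2$ and $|2K|$ has no fixed components, then $R$ is generated in degree at most $5$.*

*Proof.* The sections $x_1,x_2$ have finitely many common zeros on $S$. By (1.2), $X$ is a surface and some $x_0\in R_3$ vanishes at none of these zeros. With this choice $\sigma=8$.

Let $a\in R_2$ be an element whose class annihilates $A_2$. Since $R_1=0$, we have $a^2\in x_1R_2+x_2R_2$. As $\Lambda$ is general, every point of $X\cap\Lambda$ is the image of a point of $S$ at which $\phi$ is defined. So the linear form $a$ vanishes on $X\cap\Lambda$, hence on $\Lambda$. Thus $a\in\langle x_1,x_2\rangle$, and $(**)$ holds. $\diamondsuit$

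**(3.2) Proposition.** *The ring $R$ is generated in degree at most $4$ in each of the following cases:*

*i) $K^2\ge5$;*

*ii) $K^2\ge2$ and $|2K|$ is base point free.*

*Proof.* By (1.2), case i) is contained in case ii). Choose $x_0\in R_2$ vanishing at no point of $X\cap\Lambda$. Then $x_0,x_1,x_2$ have no common zero on $S$, and $\sigma=7$. If $n=2$, then $A_2=0$ and $(**)$ is trivial.

Let $n\ge3$. By theorem (2.1), $X\cap\Lambda$ contains $n$ distinct points. Represent them by vectors $z_1,\dots,z_n\in R_2^\vee$ with $x_0(z_i)=1$. These vectors lie in a space of dimension $n-1$, and by (1.3) any $n-1$ of them are independent. So, up to a scalar, they satisfy exactly one relation $\sum\lambda_iz_i=0$, and every $\lambda_i$ is non-zero.

Let $a\in R_2$ be an element whose class annihilates $A_2$. For each $b\in R_2$ we can write $ab=x_0b_0+x_1b_1+x_2b_2$ with $b_0,b_1,b_2\in R_2$. Evaluating at $z_i$ gives $a(z_i)b(z_i)=b_0(z_i)$, and so

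$$b\Big(\sum\lambda_ia(z_i)z_i\Big)=b_0\Big(\sum\lambda_iz_i\Big)=0.$$

Since $b$ is arbitrary, $\sum\lambda_ia(z_i)z_i=0$. By the uniqueness of the relation, all the $a(z_i)$ are equal to one constant $c$. Then $a-cx_0$ vanishes at all the $z_i$, hence on $\Lambda$. Thus $a\in\langle x_0,x_1,x_2\rangle$, and $(**)$ holds. $\diamondsuit$

**(3.3) Observation.** For $K^2\le8$ the bound in (3.2) cannot be lowered. Indeed $R_1=0$, and $\dim\mathrm{Sym}^2R_2=\binom{n+2}2<6n+1=\dim R_4$.
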